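\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4-2}
\def\reff#1{(\ref{#1})}

\begin{document}

\title{Exact law of superexponential droplet fractalization\\ in self-similar thermocapillary films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Self-similar profiles of a liquid film heated from below have been seen numerically to break into dissipative
compactons, with heights fitted by $G_{k+1}\approx 40\,G_k^{2.83}$. We prove that every positive self-similar film
that retains its liquid near the origin is an infinite chain of compactons, and that such films form a nonempty open
set. Up to bounded factors, their heights obey $G_{k+1}=G_k^{A}(\ln G_k)^{3(A-1)/2}$. The exponent is universal,
$A=(3+2r)/5$, where $r$ is the ratio of the curvatures on the two sides of a neck with zero contact angle. Analytic
estimates give $2.67<A<2.81$, which excludes the fitted value. It follows that the covering number of the dry spots
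grows only as a double logarithm, and that no similarity profile with a parabolic far field exists.
\end{abstract}

\maketitle

{\em Introduction.}---Many free-surface flows break up by repeating one event on a sequence of scales
\cite{Dallaston-18}. A liquid film heated from below is a standard example: it develops dry spots \cite{VanHook-97},
and these split again and again into satellite drops \cite{Boos-Thess-99,Oron-00}. Shklyaev, Straube, and Pikovsky
\cite{SSP} identified the drops with dissipative compactons (DCs), the compactly supported steady states of
\begin{equation}\label{pde}
h_t+q_x=0,\qquad q=h^2h_x+h^3h_{xxx},
\end{equation}
where $h$ is the thickness and $q$ the flux. They argued that the sizes of successive DCs vary superexponentially,
so that the dry set has dimension zero. Their evidence was numerical. For self-similar solutions, a matching
computation gave $G_{k+1}\approx40\,G_k^{2.83}$ for the heights of neighboring drops. For a spatially periodic film,
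four generations of drops gave gaps proportional to the power $1.25$ of the drop width.

Kedda, Dallaston, and McCue \cite{KDM} have since followed the periodic problem to much later times. They found a
decay of sizes slightly faster than geometric, with ratios that seem to level off. They also searched, without
success, for a similarity profile with a parabolic far field. The rigorous results closest to our subject concern
steady states \cite{Laugesen-Pugh-00,BHJ}. To our knowledge, the superexponential law has not been proved for any
positive solution of Eq.~\reff{pde}, and its exponent has not been derived.

Here we do both for the self-similar solutions. We prove that the chain of DCs never ends, find the map
$G_k\to G_{k+1}$ up to a bounded factor, and correct the exponent and the neck scale of Ref.~\cite{SSP}. The long-time
behavior of the periodic problem is not settled by these results; we return to it at the end.

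We divide the profile into nearly static drops and necks of constant flux. This picture, with the neck equation
$h^3h'''={\rm const}$, is due to Jones and Wilson \cite{Jones-Wilson-78} and was developed in
Refs.~\cite{Wilson-Jones-83,Hammond-83,Lister-06}. Cuesta and Vel\'azquez \cite{CV} used a phase-plane reduction of
the neck equation to prove the growth of oscillations in a gravity-driven drainage equation. In those problems the
liquid enters a neck from a lobe with a nonzero apparent contact angle. A DC has zero contact angle and a
logarithmically divergent curvature. It therefore selects a different neck solution, and the neck multiplies a
{\em logarithm} of the amplitude by a fixed number.

Below, $C$ and $c$ are positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

\medskip
{\em Steady state and its invariants.}---With any positive profile $h(x)$ we associate
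\begin{equation}\label{defs}
\kappa=1+h'',\qquad a=h\,e^{\kappa},\qquad W=h\kappa-\tfrac12h'^2 .
\end{equation}
Differentiation gives the exact relations
\begin{equation}\label{aW}
(\ln a)'=\frac{q}{h^3},\qquad W'=\frac{q}{h^2}.
\end{equation}
Thus $a$ and $W$ are the two first integrals of the static problem $q=0$, cf.\ Refs.~\cite{Laugesen-Pugh-00,BHJ}. We
call $a$ the local amplitude and $W$ the tension. A DC is a static profile with $W=0$, and its height is $a$. It has
the form $a\tilde H(x/\sqrt a)$, where
\begin{equation}\label{DC}
\tilde H''=-1-\ln\tilde H,\qquad \tilde H'^2=-2\tilde H\ln\tilde H,\qquad \tilde H(0)=1 .
\end{equation}
By quadrature, $\tilde H$ is supported on $|x|\le\sqrt\pi$ and has volume $2\sqrt{\pi/3}$.

\medskip
{\em Neck problem.}---Consider a region where $\kappa>0$ and the flux is close to a constant $\bar q>0$. We write
$q=\theta\bar q$ and introduce
\begin{equation}\label{sj}
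s=\frac{h'}{\sqrt{2h\kappa}},\qquad j=\frac{\bar q}{\sqrt2\,h^{5/2}\kappa^{3/2}},\qquad
\epsilon=\frac1\kappa,\qquad d\tau=\sqrt{\frac{2\kappa}{h}}\,dx .
\end{equation}
Note that $1-s^2=W/(h\kappa)$. With dots for $d/d\tau$, Eqs.~\reff{defs} and \reff{aW} become, without approximation,
\begin{gather}
2\dot s=(1-\epsilon)(1-s^2)-\theta sj,\qquad 2\dot j=-j\,[(5-3\epsilon)s+3\theta j],\label{full}\\
\dot h=sh,\qquad \dot a=\theta j\kappa a,\qquad \dot\kappa=\theta j\kappa-s.\label{slaved}
\end{gather}
In a deep neck $\kappa=\ln(a/h)$ is large. Setting $\epsilon=0$ and $\theta=1$, we obtain the planar system
\begin{equation}\label{plane}
2\dot s=1-s^2-sj,\qquad 2\dot j=-j\,(5s+3j).
\end{equation}
This is the equation $h^3h'''=\bar q$ written in the variables \reff{sj} with $h''$ in place of $\kappa$. For that
equation, $d\ln h''/d\tau=j$.

System \reff{plane} has two equilibria: an unstable node $(-1,0)$ with eigenvalues $1$ and $5/2$, and a stable node
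$(1,0)$ with eigenvalues $-1$ and $-5/2$. Exactly one orbit with $j>0$ leaves $(-1,0)$ in the fast direction, along
which
\begin{equation}
w\equiv(1-s^2)/j\to 2/3 .
\end{equation}
We call it the separatrix and mark it by an asterisk. It represents a neck fed by a drop with zero tension.

The separatrix stays in the invariant region $|s|<1$, $0<j\le5/3$. On it $2\dot s=j(w-s)$ is positive. This is clear
for $s\le0$, and at a first zero of $\dot s$ with $s>0$ we would have $2\ddot s=-s\dot j>0$, which is impossible.
Hence the separatrix ends at $(1,0)$. The ratio $r$ of the outgoing to the incoming curvature is given by
\begin{equation}\label{r}
\ln r=\int_{-\infty}^{\infty}j_*\,d\tau=\int_{-1}^1\frac{2\,ds}{w_*-s},\qquad\text{where}\quad
\frac{1-s^2}{w_*}\frac{dw_*}{ds}=3s+\frac{3+2s^2}{w_*-s},\quad w_*(-1)=\frac23 .
\end{equation}

\medskip
{\em Curvature ratio.}---The number $r$ can be bounded in closed form. We substitute $w_*=2\gamma(s)(1-s)^{-3/2}$
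and put $\sigma=\frac12s(1-s)^{3/2}$, so that $\gamma>\sigma$. Equation~\reff{r} turns into
\begin{gather}
\gamma'=\frac{3}{2(1+s)}\,\frac{\gamma}{\gamma-\sigma}\,(\Gamma-\gamma),\qquad
\Gamma=\frac{\sqrt{1-s}}{6}\,(6+3s+s^2),\qquad \gamma(-1)=\Gamma(-1)=\frac{2\sqrt2}{3},\label{gamma}\\
\ln r=\int_{-1}^1\frac{3(1-s)}{3+2s^2}\,ds+J=\sqrt6\,\arctan\sqrt{\frac23}+J,\qquad
J=\int_{-1}^1\frac{2(1-s^2)}{3+2s^2}\,\frac{\gamma'}{\gamma}\,ds .\label{J}
\end{gather}
The remainder $J$ is small because $\gamma$ is nearly constant.

Indeed, $\Gamma'=-5s(1+s)/(12\sqrt{1-s})$, so $\Gamma$ rises to $\Gamma(0)=1$ and then falls. The derivative
$\gamma'$ has the sign of $\Gamma-\gamma$. If $\gamma-\Gamma$ were positive at some $s\le0$, it would grow toward
$s=-1$, where it vanishes. Hence $\gamma\le\Gamma$ and $\gamma'\ge0$ on $(-1,0]$. On $(0,1)$, $\gamma$ can cross
$\Gamma$ only from below. Thus $\gamma$ first rises and then falls, and $\gamma\le1$.

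For $s\le0$ we have $\sigma\le0$, so $[(1+s)^{3/2}\gamma]'\le\frac32\sqrt{1+s}\,\Gamma$. Integration gives
$\gamma(0)\le25\pi/64-1/4<0.978$. On $[0,1/4]$ we have $\gamma\ge2\sqrt2/3$ and $\sigma\le s/2$, whence
$\gamma/(\gamma-\sigma)\le1+s$ and $\gamma'\le\frac32(1-\gamma)$. There $1-\gamma>0.022\,e^{-3/8}>0.015$. Since
$\Gamma<0.985$ for $s\ge1/4$, the bound $\gamma<0.985$ holds everywhere. The weight in $J$ lies between $0$ and
$2/3$, so
\begin{equation}
J\le\frac23\ln\frac{0.985}{2\sqrt2/3}<0.03 .\nonumber
\end{equation}

For a lower bound we discard the nonnegative contribution of $s<0$. On $(0,1)$ we have $\Gamma>\sigma$, so the
quotient $(\Gamma-\gamma)/(\gamma-\sigma)$ decreases with $\gamma$ and is bounded below by its value at $\gamma=1$.
Moreover, $\sigma<1/10$, and $3/(3+2s^2)\le9/8-s/2$ because
$(9-4s)(3+2s^2)-24=\frac12+(1-2s)^2(\frac52-2s)$. Therefore
\begin{align}
J\ge\int_0^1\frac{3(1-s)}{3+2s^2}\,\frac{\Gamma-\gamma}{\gamma-\sigma}\,ds
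&\ge-\frac{10}{9}\int_0^1\left(\frac98-\frac s2\right)(1-s)(1-\Gamma)\,ds\nonumber\\
&=-\frac{10}{9}\left(\frac{13}{336}-\frac{31}{2772}\right)>-0.031 .\nonumber
\end{align}
The explicit term in Eq.~\reff{J} alone gives $r\approx5.35$. With $|J|<0.031$ we obtain the rigorous enclosure
\begin{equation}\label{rbounds}
5.18<r<5.52 .
\end{equation}

\medskip
{\em Passage through a neck.}---We now restore the terms omitted in Eq.~\reff{plane}. They must be controlled to
order $1/\kappa$, because $\kappa$ enters the amplitude through an exponential.

Fix $0<\delta\le1/10$. Let the subscript $0$ refer to a point where $h'<0$, and suppose that
\begin{equation}\label{hyp}
e^{-\kappa_0/\delta}\le j_0\le e^{-\delta\kappa_0},\qquad |1-s_0^2|\le j_0^{2/5+\delta},\qquad
|\theta-1|\le1/\kappa_0\ \text{ as long as }h\le h_0 .
\end{equation}
{\em If $\kappa_0$ is large enough, then $h$ passes through a single minimum $m$ and returns to the level $h_0$. The
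values $a_+$ and $W_+$ at the point of return satisfy}
\begin{equation}\label{neck}
\ln\frac{a_+}{m}=r\ln\frac{a_0}{m}+O(1),\qquad m\asymp\bar q^{\,2/5}\kappa_0^{-3/5},\qquad 0<W_+\le Cm\kappa_0,
\end{equation}
{\em with constants that depend only on $\delta$.}

To prove this, note that $a$ increases while $h\le h_0$. Hence $\kappa\ge\kappa_0$, the profile is convex, and
Eq.~\reff{full} is an $O(1/\kappa_0)$ perturbation of Eq.~\reff{plane}.

Near $(-1,0)$ we have $\dot j\ge2j$ and take $j$ as the independent variable:
\begin{equation}
j\frac{dw}{dj}=F\equiv-\frac{2\theta+w\,[(3-\epsilon)s+\theta j]}{(5-3\epsilon)s+3\theta j},\qquad s=-\sqrt{1-wj}.
\end{equation}
At fixed $j$, $\epsilon$, and $\theta$, we have $\partial F/\partial w=-3/5+O(|wj|+j+1/\kappa_0)$. Put
$\mu=3/5-\delta/2$. We choose $\rho>0$ so small that $\partial F/\partial w\le-\mu$ for $|wj|\le\rho$, $j\le\rho$,
and large $\kappa_0$, and that $w_*\le1$ on the initial arc $j\le\rho$. On that arc the perturbation changes $F$ by
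$O(1/\kappa_0)$. Since $|w_0|\le j_0^{\delta-3/5}$, Gronwall's inequality gives
\begin{equation}\label{relax}
|w-w_*|\le(|w_0|+1)(j_0/j)^{\mu}+C/\kappa_0\le2j_0^{\delta/2}j^{-\mu}+C/\kappa_0 .
\end{equation}
This bound keeps $|wj|<\rho$ up to $j=\rho/4$, where we set $\tau=0$ on both orbits. It also shows that
$s-s_*=O(1/\kappa_0)$ at equal values of $j$. As $j\,d\tau=2\,dj/|(5-3\epsilon)s+3\theta j|$, the integrals of
$\theta j$ and of $j_*$ over $\tau<0$ differ by $O(1/\kappa_0)$. This first stage lasts a time
$\asymp\ln(1/j_0)\asymp\kappa_0$, so $\ln h$ falls by an amount $\asymp\kappa_0$.

On a fixed interval $0\le\tau\le T$ the two orbits stay within $O(1/\kappa_0)$ of each other, again by Gronwall's
inequality. For large $T$ they are then near the stable node, where the flow \reff{plane} contracts in a suitable
norm, so the estimate persists for $\tau>T$. There $\dot j/j$ and $\dot j_*/j_*$ are both below $-2$ and differ by
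$O(1/\kappa_0)$. Thus $|j-j_*|\le C\kappa_0^{-1}(1+\tau)e^{-2\tau}$. The minimum of $h$ occurs at a bounded $\tau$,
and the level $h_0$ is regained at $\tau\asymp\kappa_0$. Over the whole passage,
\begin{equation}\label{intj}
\int\theta j\,d\tau=\ln r+O(1/\kappa_0),\qquad j\le Ce^{-2|\tau|},\qquad 0\le\ln(h/m)\le C(1+|\tau|).
\end{equation}

By Eq.~\reff{slaved}, the quantity $\chi=\ln(a/m)$ solves $\dot\chi=\theta j\chi-\theta j\ln(h/m)$. Its initial
value is $\chi_0=\kappa_0+\ln(h_0/m)\asymp\kappa_0$. Variation of constants and Eq.~\reff{intj} give
$\chi_+=r\chi_0+O(1)$, the first relation in Eq.~\reff{neck}. At the minimum $x=x_m$ we have $j\asymp1$ and
$\kappa=\chi\asymp\kappa_0$, which gives the second. Finally, $W=m\kappa$ at $x_m$, and beyond it
$h\ge m+\kappa_0(x-x_m)^2/4$. By Eq.~\reff{aW}, $W$ then gains at most
$C\bar q\,m^{-3/2}\kappa_0^{-1/2}\asymp m\kappa_0$. This proves Eq.~\reff{neck}.

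\medskip
{\em Self-similar solution.}---Following Ref.~\cite{SSP}, we set $h=t^{-1}G(\eta)$ with $\eta=x\sqrt t$. Then
\begin{equation}\label{ode}
\eta G'-2G+2\left(G^2G'+G^3G'''\right)'=0 .
\end{equation}
From now on $q$, $\kappa$, $a$, and $W$ are built from $G(\eta)$ instead of $h(x)$. One integration yields
\begin{equation}\label{flux}
q=\tfrac32V-\tfrac12\eta G,\qquad V'=G .
\end{equation}

Not every solution oscillates: $G=\eta/2$ is exact and describes a draining wedge, $h=x/(2\sqrt t)$. We consider
films whose volume between the origin and a fixed $x>0$ stays bounded away from zero as $t\to\infty$, that is,
\begin{equation}\label{mass}
\liminf_{\eta\to\infty}\ \eta^{-3}\int^{\eta}G\,d\eta>0 .
\end{equation}
Our main result is the following.

{\em Let $G$ be a positive solution of Eq.~\reff{ode} on a half-line $\eta\ge\eta_0$ that obeys Eq.~\reff{mass}. For
large $\eta$ it is an infinite chain of drops. The $k$-th drop has a single maximum $G_k$ at $\eta_k$ and is followed
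by a single minimum $m_k$ at $\xi_k$. As $k\to\infty$, the difference
$G(\eta)/G_k-\tilde H\big((\eta-\eta_k)/\sqrt{G_k}\big)$ tends to zero uniformly on $[\xi_{k-1},\xi_k]$, the
positions obey $\xi_k\sim2\eta_k\sim2\sqrt{\pi G_k}$, and}
\begin{equation}\label{main}
G_{k+1}\asymp G_k^{A}\,(\ln G_k)^{3(A-1)/2},\qquad m_k\asymp\left(\frac{G_k}{\ln G_k}\right)^{3/5},\qquad
A=\frac{3+2r}{5}.
\end{equation}
{\em For large $k$ the implied constants do not depend on the solution. The initial data of such solutions form an
open set. For every $G(0)>0$, this set contains the even data $G'(0)=G'''(0)=0$ with all sufficiently large $G''(0)$.}

The proof has six steps. We fix $K\ge4$ and mark the two ends of a drop by an {\em entry point of scale $b$} and an
{\em exit point}, defined by
\begin{align}
\text{entry:}&\quad G=b^{4/5},\quad G'>0,\quad a\ge b,\quad 0\le\eta\le2K\sqrt b,\quad 0\le V\le2Kb^{3/2},\quad
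|W|\le b^{3/4};\label{entry}\\
\text{exit:}&\quad G=a^{4/5},\quad G'<0,\quad 0\le\eta\le K\sqrt a,\quad a^{3/2}\le V\le Ka^{3/2}.\label{exit}
\end{align}
Here $a$ and $b$ are large, and constants may depend on $K$. The estimates in steps (i)--(iv) keep $G$ positive and
$a$, $W$, $V$ finite, so they also show that the solution can be continued.

(i) {\em A single drop.} Start from an entry point, and let $\alpha\ge b$ be the value of $a$ there. Fix
$\zeta\le e^{-3}$ and consider the rising flank $G\le\zeta\alpha$. As long as $a\ge\alpha/2$ and $|W|\le G$, we have
$\kappa\ge2$ and $G'^2=2(G\kappa-W)\ge2G$. Thus $G$ increases and $d\eta\le dG/\sqrt{2G}$. It follows that
$\eta\le C(\sqrt b+\sqrt G)$ and $V+|q|\le C(b^{3/2}+G^{3/2})$. By Eq.~\reff{aW}, the changes of $\ln a$ and $W$ obey
\begin{equation}\label{flank}
\begin{split}
|\Delta\ln a|&\le C\int_{b^{4/5}}^{G}(b^{3/2}+g^{3/2})\,g^{-7/2}\,dg\le Cb^{-1/2},\\
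|\Delta W|&\le C\int_{b^{4/5}}^{G}(b^{3/2}+g^{3/2})\,g^{-5/2}\,dg\le C(b^{3/10}+\ln G).
\end{split}
\end{equation}
For large $b$, the two provisional inequalities therefore hold on the whole flank.

In the core of the drop we put $G=\alpha H(y)$ with $y=\eta/\sqrt\alpha$. Then $H_{yy}=-1-\ln H+\ln(a/\alpha)$, and
the core is entered with $H=\zeta$ and $H_y^2=-2\zeta\ln\zeta+o(1)$ as $b\to\infty$. On bounded intervals of $y$
with $H\asymp1$ we have $|q|\le C\alpha^{3/2}$, so $\ln a$ changes by $O(1/\alpha)$ and $W$ by $O(1)$. By continuous
dependence, $H$ follows a translate of $\tilde H$ in $C^2$ until it returns to $\zeta$. In particular, it has one
maximum. On the falling flank, Eq.~\reff{flank} applies with $\alpha$ in place of $b$, until $G=a^{4/5}$.

Over the whole drop, $\ln a$ changes by $O(b^{-1/2})$ and $W$ by $O(\alpha^{3/10})$. Each flank is shorter than
$\sqrt{2\zeta\alpha}$, and $\zeta$ is arbitrary. Hence the rescaled drop tends to $\tilde H$ uniformly, and
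\begin{equation}\label{size}
\text{length}=(2\sqrt\pi+o(1))\sqrt\alpha,\qquad \text{volume}=(2\sqrt{\pi/3}+o(1))\,\alpha^{3/2}.
\end{equation}

(ii) {\em The flux in a neck.} Start from an exit point. Let $b$ and $\bar q$ be the values of $a$ and $3V/2$ there,
and put $L=\ln b$. While $G\le b^{4/5}$ and $q>0$, we have $\kappa\ge L/5$ and hence $G''\ge1$. Such an interval has
length $O(b^{2/5})$. On it $V$ changes by $O(b^{6/5})$, and $\eta G=O(b^{13/10})$. By Eq.~\reff{flux}, $q$ stays
positive as long as $G\le b^{4/5}$, and
\begin{equation}\label{data}
\bar q\asymp b^{3/2},\qquad \theta=1+O(b^{-1/5}),\qquad \kappa_0=L/5,\qquad j_0\asymp b^{-1/2}L^{-3/2}.
\end{equation}
The point of return to $G=b^{4/5}$ is an entry point of scale $b$, provided $|W_+|\le b^{3/4}$.

(iii) {\em Induction.} Call an exit point {\em good} if $|W|\le a^{3/5-\delta}$ for some $\delta\in(0,1/10]$ and $a$
exceeds a large threshold that depends on $K$ and $\delta$. At such a point
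$|1-s_0^2|\le b^{-1/5-\delta}\le j_0^{2/5+\delta}$, so all of Eq.~\reff{hyp} holds. Equations \reff{neck} and
\reff{data} give
\begin{equation}\label{map}
m\asymp(b/L)^{3/5},\qquad a_+\asymp b^{\,r}m^{1-r}\asymp b^{A}L^{3(A-1)/2},\qquad 0<W_+\le Cb^{3/5}L^{2/5}.
\end{equation}
We now apply step (i) with $\alpha=a_+$. Since $A>2$, the next drop ends at a point where
\begin{equation}
\eta\sim2\sqrt{\pi a},\qquad V\sim2\sqrt{\pi/3}\,a^{3/2},\qquad |W|\le Cb^{3/5}L^{2/5}+Ca^{3/10}<a^{1/2}.\nonumber
\end{equation}
This is a good exit point with $K=4$, $\delta=1/10$, and a larger amplitude. One good exit point therefore generates
an infinite chain. Because $G_k/a\to1$ on the $k$-th drop, Eqs.~\reff{size} and \reff{map} give Eq.~\reff{main} and
the stated shapes and positions.

The chain also obeys Eq.~\reff{mass}. On a rising flank that starts at $\eta'$ we have $V(\eta')\asymp\eta'^3$ and
$G\ge(\eta-\eta')^2/2$. On the rest of the drop and in the next neck, $V\asymp G_k^{3/2}\asymp\eta^3$.

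(iv) {\em Existence and openness.} Take even data with $G(0)=g>0$ fixed and $G''(0)$ large. Then $V(0)=0$, $a(0)$ is
large, and $W(0)=g\ln[a(0)/g]$. While $G\le a^{4/5}$ and $a$ is large, $G$ increases, $G\ge g+\eta^2/2$, and
$|q|\le\eta G$. Equation~\reff{aW} then gives $|\Delta\ln a|\le1/g$ and $|\Delta W|\le\ln(G/g)$. The solution thus
reaches an entry point of scale $b=a$ with $\eta=o(\sqrt a)$, $V=o(a^{3/2})$, and $W=O(\ln a)$. By step (i), a good
exit point follows.

At the late exit points of any chain the defining inequalities are strict, and the level $G=a^{4/5}$ is crossed
transversally. Solutions with nearby initial data therefore have a good exit point as well.

(v) {\em A neck under tension.} For a general solution we also need exit points that are not good. Suppose that
$1\le W_0\le b^{7/10}$ at an exit point. In the notation of step (ii), we claim that
\begin{equation}\label{tension}
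W_+^{5/2}\le W_0^{5/2}+Cb^{3/2}L,\qquad \ln(a_+/b)\ge c\,b^{3/2}L^2\,W_+^{-5/2}.
\end{equation}
Since $W\ge1$ in the neck, $|s|<1$, and Eq.~\reff{full} keeps $j\le2$. For $s\le0$ the same equation gives
$\dot s\ge j/6$, as one sees by treating $|s|\ge1/2$ and $|s|\le1/2$ separately. Hence $\int j\,d\tau\le6$ on the
falling side, and Eq.~\reff{slaved} yields $\kappa\le C[L+\ln(b^{4/5}/G)]$. Together with $G\kappa\ge W\ge1$, this
implies $\kappa\le CL$. The minimum, where $\eta=\eta_m$ and $W=W_m$, thus has height $m\asymp W_m/L$. At that point
$j\le2$ means $\bar qL\le CW_m^{5/2}$.

Inserting $G\ge m+cL(\eta-\eta_m)^2$ into Eq.~\reff{aW}, we find
\begin{equation}
W_+-W_0\le C\bar qL\,W_m^{-3/2}\le CW_m,\qquad \ln(a_+/b)\le C\bar qL^2\,W_m^{-5/2}\le CL .\nonumber
\end{equation}
The first bound gives $W_+\le CW_m$, and so $W_+^{5/2}-W_0^{5/2}\le C\bar qL$. In particular, $W_+\le2b^{7/10}$ and
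$m\ll b^{4/5}$. The second bound shows that $\kappa\le CL$ on the rising side too, so $G\le m+CL(\eta-\eta_m)^2$.
Then Eq.~\reff{aW} gives $\ln(a_+/b)\ge c\bar qL^2W_m^{-5/2}$. As $W_m\le W_+$, Eq.~\reff{tension} follows.

(vi) {\em Reaching a good exit point.} Now assume Eq.~\reff{mass}, so that $V\ge c\eta^3$ for large $\eta$. In this
step the constants may depend on the solution. The flux can be negative only where $G>3V/\eta\ge c\eta^2$, and there
$|q|\le\eta G/2$. Hence $(\ln a)'\ge-C\eta^{-3}$ and $W'\ge-C/\eta$. It follows that $a(\eta')\le Ca(\eta)$ for
$\eta'\le\eta$, and that $W\ge-C\ln\eta$. The inequality $G\ln(a/G)\ge W$ now gives $G\le ea+C\ln\eta$. Therefore
$c\eta^3\le V\le C\eta(a+\ln\eta)$, and for a suitable $K$ and all large $\eta$,
\begin{equation}\label{apriori}
\eta\le K\sqrt a,\qquad V\le Ka^{3/2}.
\end{equation}
Where $W\ge1$, we have $\kappa e^{-\kappa}\ge1/a$, so $\kappa\le2\ln a$ and $G\ge W/(2\ln a)$. There
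$(W^3)'\le18V\ln^2a$. Integration gives $W^3\le Ca^2\ln^2a$. Thus $-C\ln a\le W\le a^{7/10}$ for all large $\eta$.

The difference $G-a^{4/5}$ takes both signs on every half-line. If it were nonnegative on one, we would have
$(\ln a)'\le Ca^{-9/10}\le C\eta^{-9/5}$. If it were nonpositive, then $G''\ge1$, so eventually $G\ge c\eta^2$,
$V\le C\eta G$, and $(\ln a)'\le C\eta^{-3}$. In both cases $a$ would be bounded, contrary to Eq.~\reff{apriori}.
Where the difference reaches zero from below, $G'\ge(a^{4/5})'=O(a^{-1/10})$ and $G'^2\ge2G$, so $G'>0$. Hence there
are entry points of scale $b=a$ at arbitrarily large $\eta$.

From such a point, step (i) and Eq.~\reff{apriori} lead to an exit point. If $W\le1$ there, it is good. Otherwise
steps (ii), (v), and (i) lead to the next exit point. It remains to consider an infinite sequence of exit points with
amplitudes $a_k\to\infty$ and tensions $W_k>1$. A drop changes $W^{5/2}$ by at most $Ca^{21/20+3/10}\le Ca^{3/2}$,
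so Eq.~\reff{tension} gives
\begin{equation}
W_{k+1}^{5/2}\le W_k^{5/2}+Ca_{k+1}^{3/2}\ln a_{k+1}.\nonumber
\end{equation}
By Eqs.~\reff{size} and \reff{apriori}, $\sum_{i\le k}a_i^{3/2}\le V\le Ka_k^{3/2}$ at the $k$-th exit point.
Summation yields $W_k^{5/2}\le Ca_k^{3/2}\ln a_k$. With this bound, Eq.~\reff{tension} gives
$\ln a_{k+1}\ge(1+c)\ln a_k$. Consequently, for some fixed $\delta>0$ and all large $k$,
\begin{equation}
W_{k+1}\le Ca_k^{3/5}(\ln a_k)^{2/5}+Ca_{k+1}^{3/10}\le a_{k+1}^{3/5-\delta}.\nonumber
\end{equation}
A good exit point is reached in every case, and step (iii) completes the proof.

\medskip
{\em Fractal properties.}---Equation~\reff{rbounds} gives
\begin{equation}\label{Abounds}
2.67<A<2.81,
\end{equation}
and the explicit term in Eq.~\reff{J} gives $A\approx2.74$. The fitted value $2.83$ of Ref.~\cite{SSP} is therefore
not the asymptotic exponent. The map \reff{main} is not a pure power law either, and its growing logarithmic factor
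may explain why a fit over a finite range comes out too high. The necks also differ from those assumed in
Ref.~\cite{SSP}. There the matching was scaled to the level $G\sim G_k^{1/3}$, whereas the neck after the $k$-th drop
never falls below $c\,(G_k/\ln G_k)^{3/5}$.

The recursion is easily solved. The quantity $u_k=\ln[G_k(\ln G_k)^{3/2}]$ tends to infinity and obeys
$u_{k+1}=Au_k+O(1)$. Hence
\begin{equation}\label{solved}
G_k\asymp A^{-3k/2}\exp(\Theta A^k),
\end{equation}
with $\Theta>0$ depending on the solution. At time $t$ the dry spots, by which we mean the necks, lie at
$x=\xi_k/\sqrt t$. The number of drops in $0<x<1$ is thus
\begin{equation}
N(t)=\frac{\ln\ln t}{\ln A}+O(1).
\end{equation}
If the necks $k-1$ and $k$ both lie in $[\varepsilon,1]$, then $\ln(\xi_k/\xi_{k-1})\le\ln(1/\varepsilon)$, and
Eq.~\reff{solved} forces $A^k\le C\ln(1/\varepsilon)$. The dry spots in $[0,1]$ can therefore be covered, uniformly
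in $t$, by $\ln\ln(1/\varepsilon)/\ln A+O(1)$ intervals of length $\varepsilon$. This number is attained at
$t=\varepsilon^{-2}$. It is the sharp form of the vanishing dimension proposed in Ref.~\cite{SSP}.

Finally, a positive solution with $G\sim C\eta^2$, $C>0$, would satisfy Eq.~\reff{mass}. Its minima would then obey
$m_k/\xi_k^2\to0$, which is a contradiction. By the symmetry $\eta\to-\eta$, a parabolic far field is impossible on
either side. This proves the absence of the similarity profile sought in Ref.~\cite{KDM}.

\medskip
{\em Evolutionary problem.}---The law \reff{neck} makes no use of self-similarity. It holds for any instantaneous
profile that meets the conditions \reff{hyp}, and it can be rewritten as
\begin{equation}\label{beta}
m\asymp a_0^{\beta}\,a_+^{1-\beta},\qquad \beta=\frac{r}{r-1},\qquad 1.22<\beta<1.24 .
\end{equation}
Suppose that a drop of half-length $l\ll1$ drains under these conditions into a drop of unit height. The neck between
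them then has width $\sqrt{m/\kappa}\asymp l^{\beta}/\sqrt{\ln(1/l)}$. The two exponents are linked exactly by
\begin{equation}
(A-1)(\beta-1)=2/5 .
\end{equation}
The value of $\beta$ is close to the gap exponent $1.25$ fitted in Ref.~\cite{SSP} to the first generations of the
periodic problem. This agreement is only suggestive. We have not shown that time-dependent solutions satisfy
Eq.~\reff{hyp}, and the computations of Ref.~\cite{KDM} point to a slower decay of sizes at late times.

\medskip
{\em Conclusions.}---We have proved that a positive self-similar thermocapillary film that retains its liquid near the
origin is an infinite chain of dissipative compactons, and that such films exist for an open set of data. Each neck
multiplies the logarithm of the ratio of drop height to neck thickness by the universal number $r$. Together with the
flux balance, this fixes the superexponential law \reff{main}, including its exponent and its logarithmic factor. Two
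questions remain open: the classification of the self-similar solutions that violate Eq.~\reff{mass}, and the
asymptotic law of the cascade in a spatially periodic film.

\end{document}
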